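# Proper display calculi capture exactly the elementary logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greco, Ma, Palmigiano, Tzimoulis and Zhao showed that, for logics based on distributive lattices, analytic structural rules correspond to analytic inductive axioms. Their theorem fixes the structural connectives in advance. We remove this restriction and determine the full power of proper display calculi in this setting. A logic has such a calculus if and only if it is the logic of a first-order definable class of frames. It has a finite one if and only if the class can be chosen recursively axiomatizable. One auxiliary structural connective always suffices. In particular, all inductive axioms can be handled within Belnap's original rule format, as can logics with no canonical axiomatization. We also prove that neither the auxiliary connective nor distributivity can be dropped.

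## 1. Introduction

A *DLE-logic* is a logic of bounded distributive lattices with normal operators. Examples are normal modal, tense, intermediate and distributive substructural logics. A display calculus is *proper* if it satisfies Belnap's conditions C1–C8 in Wansing's formulation [1, 21]. It then has cut elimination and the subformula property.

### Previous results

Kracht [16] characterized the properly displayable tense logics by primitive axioms. Ciabattoni and Ramanayake [2] extended this to a general class of base calculi. Greco, Ma, Palmigiano, Tzimoulis and Zhao [11] proved, for every DLE-signature, that analytic structural rules correspond to *analytic inductive* inequalities. They also proved that rules of a restricted form, called *special*, suffice. For the non-distributive theory see [10].

To my knowledge, the widest general class treated so far is that of De Domenico, Greco and Palmigiano [5]. Their *inception calculi* cover all *inductive* axioms, with or without distributivity. They use rules with higher-order assumptions, which lie outside Belnap's format. Individual logics have also been treated by multi-type calculi, as surveyed in [5].

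### New results

In [11], the structural connectives are those of the logical signature and their residuals. Belnap's conditions do not require this. We allow *auxiliary* structural connectives, which have residuals and display postulates but no logical rules. The formulas, the logical rules and the notion of analytic rule remain those of [11]. Precise definitions are in Section 2.

For a first-order theory $T$ of frames, let $\operatorname{Log}(T)$ be the set of sequents $A\vdash B$ valid in all its models. A logic of this form is *elementary*. Its class of all frames need not be first-order definable.

**Theorem A.** *Let $L$ be a DLE-logic in a finite signature $\sigma$. The following are equivalent.*

1. *$L$ has a proper display calculus.*
2. *$L=\operatorname{Log}(T)$ for some first-order theory $T$.*
3. *$L$ has a proper display calculus obtained by adding one auxiliary connective and a set of special rules to the basic calculus.*

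*The equivalence also holds if the calculi in 1 and 3 are required to be finite and $T$ is required to be recursively enumerable (r.e.). In that case the calculus in 3 is computable from an index of $T$, and all but one of its rules depend only on $\sigma$.*

**Corollary B.**

1. *Every DLE-logic in a finite signature that is axiomatized by finitely many inductive inequalities has a finite proper display calculus, computable from the axioms.*
2. *A finitely axiomatizable DLE-logic in a finite signature has a finite proper display calculus if and only if it is elementary.*
3. *Some logics that cannot be axiomatized by any set of inductive inequalities have finite proper display calculi. One is the logic of representable relation algebras.*
4. *Some canonical modal logic has no proper display calculus, whatever auxiliary connectives are used.*

In the distributive setting we therefore cover strictly more logics than [11] or [5], using ordinary analytic rules. The result is sharp in two respects.

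**Theorem C.**

1. *The DLE-logic with the inductive axioms $p\vdash\Diamond p$ and $\top\vdash\Diamond\Box\bot$ has no proper display calculus without auxiliary connectives.*
2. *The non-distributive logic with the inductive axiom $p\vdash\Box p\otimes\Box p$ has no proper display calculus, even with auxiliary connectives.*

The implication 1⇒2 of Theorem A adapts the canonicity arguments of [16, 11]. The main contribution is its converse, which draws on several earlier ideas:

- naming first-order formulas by new symbols, as Dyckhoff and Negri [8] do for labelled calculi;
- simulating another formalism by extra structural connectives [17];
- finite axiomatization with additional predicates [4];
- using combinators in place of structural rules [7].

## 2. Frames and calculi

We use a sign notation that treats all connectives alike.

### Signatures and frames

An $n$-ary connective $c$ has a *type* $(t_0,\dots,t_n)\in\{+,-\}^{n+1}$. In the notation of [11]:

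- $f\in\mathcal F$ has $t_0=-$, and $t_i=+$ exactly in its monotone coordinates;
- $g\in\mathcal G$ has $t_0=+$, and $t_i=-$ exactly in its monotone coordinates.

Thus $\Diamond$ has type $(-,+)$ and $\Box$ has type $(+,-)$. The $\sigma$-formulas are built from atoms by $\top,\bot,\wedge,\vee$ and the connectives of $\sigma$.

A *$\sigma$-frame* is a nonempty poset $W$ with a relation $R_c\subseteq W^{n+1}$ for each $c\in\sigma$. This relation is downward closed in coordinate $i$ if $t_i=+$, and upward closed if $t_i=-$. Our first-order theories are in the language $\{=,\le,R_c\}$ and always include these frame axioms.

A *$+$-set* is an up-set and a *$-$-set* is a down-set. A valuation assigns up-sets to atoms, and the lattice connectives are interpreted set-theoretically. Write $|A^+|$ for the truth set of $A$ and $|A^-|$ for its complement. The remaining truth clause is
$$
w_0\in|c(A_1,\dots,A_n)^{-t_0}|\iff \exists w_1\dots w_n\ \big(R_c(w_0,\dots,w_n)\text{ and }w_i\in|A_i^{t_i}|\text{ for all }i\ge1\big).\tag{1}
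$$
The up-set algebras of frames are the perfect algebras of [11].

### Structures

Let $\tau\supseteq\sigma$. The members of $\tau\setminus\sigma$ are the auxiliary connectives. A structure $X$ has a sort $s$, either $+$ (precedent) or $-$ (succedent). In a $\tau$-frame it denotes an $s$-set $|X|$. The structures are as follows.

- A $\sigma$-formula $A$ is a structure $A^s$ of either sort.
- $\mathrm I$ has either sort, and $|\mathrm I|=W$.
- If $X,Y$ have sort $s$, so does $X;Y$, and $|X;Y|=|X|\cap|Y|$.
- If $X$ has sort $-s$ and $Y$ has sort $s$, then $X>Y$ has sort $s$. It denotes the least $s$-set containing $|X|\cap|Y|$. Its mirror image $<$ is treated in the same way.
- For $c\in\tau$ and $0\le i\le n$, if each $X_j$ has sort $t_j$, then $\hat c_i((X_j)_{j\ne i})$ has sort $-t_i$. It denotes the set of $i$-th coordinates of tuples $\bar w\in R_c$ with $w_j\in|X_j|$ for all $j\neq i$.

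Thus $\hat c=\hat c_0$ is the structural counterpart of $c$, and the other $\hat c_i$ are its residuals.

A sequent $X\vdash Y$ has $X$ of sort $+$ and $Y$ of sort $-$. It is *true* if $|X|\cap|Y|=\varnothing$. For structures of opposite sorts, $X\bowtie Y$ denotes the sequent with the positive one on the left.

### Calculi

The basic calculus $\mathbf{DL}(\sigma,\tau)$ has:

- the axioms $p\vdash p$, and cut;
- the display postulates for $;$, $>$ and $<$;
- for each $c\in\tau$, display postulates making the sequents $X_i\bowtie\hat c_i((X_j)_{j\ne i})$, $0\le i\le n$, interderivable;
- unit, exchange, associativity, weakening and contraction for $;$ on both sides;
- the usual rules for $\top,\bot,\wedge,\vee$;
- for each $c\in\sigma$, the logical rules
$$
(c1)\ \frac{X\bowtie\hat c(A_1^{t_1},\dots,A_n^{t_n})}{X\bowtie c(\bar A)^{-t_0}}
\qquad
(c2)\ \frac{Z_1\bowtie A_1^{-t_1}\quad\cdots\quad Z_n\bowtie A_n^{-t_n}}{\hat c(Z_1,\dots,Z_n)\bowtie c(\bar A)^{t_0}}.
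$$

All these rules preserve truth. For $\tau=\sigma$ this is the calculus $\mathbf{DL}$ of [11], whose necessitation rules are derivable by weakening. Any occurrence of a substructure $V$ can be *displayed*: the sequent is interderivable with some $Z\bowtie V$, where $Z$ depends only on the context.

A structural rule is a schema with finitely many premises, built from sorted structure variables and structural connectives. It is *analytic* if every variable of the rule occurs exactly once in its conclusion. This is what C1–C7 say for such rules. An analytic rule of the form $(P_i\vdash Y)_i\,/\,P\vdash Y$, where the variable $Y$ occurs nowhere else, is *special*, as is the dual form.

By a *proper display calculus* we mean $D=\mathbf{DL}(\sigma,\tau)+\mathcal R$, where $\mathcal R$ is a set of analytic rules. It is *finite* if $\tau$ and $\mathcal R$ are finite. Belnap's theorem gives cut elimination and the subformula property for $D$ [11, §§2.2, 4.3]. Let $L(D)$ be the set of derivable sequents $A\vdash B$ between $\sigma$-formulas. The logic $L$ *has* the calculus $D$ if $L=L(D)$.

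## 3. Displayable logics are elementary

A rule is *valid* in a frame if it preserves truth under every assignment of $s$-sets to its variables of sort $s$. An assignment is *principal* if all its values have the form ${\uparrow}w$ or ${\downarrow}w$, according to sort.

**Lemma 1.** *An analytic rule is valid in a frame if and only if it preserves truth under principal assignments. Its validity is therefore expressed by a first-order sentence computable from the rule.*

*Proof.* Each structural operation preserves arbitrary unions in each argument, and each variable occurs exactly once in the conclusion. So if the conclusion is false under an assignment, it is false under a smaller principal assignment. Shrinking an assignment keeps true premises true. ∎

**Proposition 2.** *Let $D=\mathbf{DL}(\sigma,\tau)+\mathcal R$. Then $L(D)$ consists of the $\sigma$-sequents valid in all $\tau$-frames that validate $\mathcal R$.*

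*Proof.* Soundness is immediate. For completeness, suppose $A\vdash B\notin L(D)$.

Extend $D$ to $D^*$ by giving every structural connective a logical counterpart with the standard introduction rules. This is the calculus $\mathbf{DL}^*$ of [11] for $\tau$, together with $\mathcal R$. By cut elimination and the subformula property, $D^*$ does not derive $A\vdash B$.

The Lindenbaum algebra $\mathbb A$ of $D^*$ is a bi-Heyting algebra. For each $c$, the $\hat c_i$ induce mutually residuated, hence normal, operations on it. In $D^*$ every sequent is interderivable with its translation into formulas. So the rules of $\mathcal R$ hold in $\mathbb A$ as implications between inequalities.

Let $W$ be the poset of prime filters of $\mathbb A$. Put $|a^+|=\{w:a\in w\}$ and $|a^-|=W\setminus|a^+|$. Let $R_c$ be the complement of the union of all boxes $\prod_i|a_i^{t_i}|$ for which $a_0\bowtie\hat c(a_1,\dots,a_n)$ holds in $\mathbb A$. By residuation, $R_c$ is the canonical relation of each of the operations $\hat c_i$, up to the order of coordinates.

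We use the standard representation theorem [6, 19]: the lattice embedding $a\mapsto|a^+|$ carries each normal operation to the operation (1) of its canonical relation. It also preserves Heyting implication and co-implication. Hence this frame refutes $A\vdash B$, and the rules of $\mathcal R$ preserve truth under assignments of sets $|a^s|$. It remains to treat principal assignments.

In the Priestley topology, $W$ is compact Hausdorff, and $\le$ and all $R_c$ are closed. Each principal $s$-set is the intersection of the downward directed family of clopen sets $|a^s|$ containing it.

A sequent is false exactly when the nodes of its syntax tree can be labelled by points satisfying certain conditions. These are finitely many instances of $=$, $\le$ and $R_c$, and membership conditions at the variables. By compactness of finite powers of $W$, a sequent that is false under all clopen enlargements of a principal assignment is false under that assignment.

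So if a principal assignment makes the finitely many premises of a rule true, some clopen enlargement makes them all true. The conclusion is true under that enlargement, and hence under the principal assignment. By Lemma 1, the frame validates $\mathcal R$. ∎

**Proof of 1⇒2 in Theorem A.** Let $\Phi$ be the theory of $\tau$-frames that Lemma 1 associates with $\mathcal R$. Let $T$ be the set of its consequences in the language of $\sigma$-frames. If $D$ is finite, then $T$ is r.e. Proposition 2 gives $\operatorname{Log}(T)\subseteq L(D)$.

Conversely, let $A\vdash B\in L(D)$. Using new unary predicates for the atoms, write a sentence $\chi$ saying that if these predicates are up-sets, then $A\vdash B$ is true. Then $\Phi\models\chi$. By compactness and Craig interpolation, some sentence of $T$ implies $\chi$. So $A\vdash B\in\operatorname{Log}(T)$. ∎

## 4. A calculus for an arbitrary first-order theory

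Fix a finite signature $\sigma$ and a theory $T$. We construct a calculus $D_T$ with $L(D_T)=\operatorname{Log}(T)$.

The calculus simulates a search for a countermodel. A stage of the search consists of a first-order description $\theta$ of points $x_0,\dots,x_{k-1}$, and a set $\Gamma_i$ of signed formulas at each $x_i$. We represent it by a structure $Q_\theta\langle\Gamma_0\rangle\cdots\langle\Gamma_{k-1}\rangle$. Here $Q_\theta$ is a program that lists the permitted next steps.

All first-order information, including cycles and equalities between points, is held in the variable-free structure $Q_\theta$. This is why no rule needs to repeat a variable in its conclusion.

### 4.1. Combinators

*Terms* are built from variables and constants $\mathsf S,\mathsf K,\mathsf d$ by application, associated to the left. The reduction relation $\twoheadrightarrow$ is generated by
$$\mathsf Kxy\to x,\qquad \mathsf Sxyz\to xz(yz).$$
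The constant $\mathsf d$ has no rule. The Church numerals $\underline j$ are distinct normal forms.

We use two standard facts of combinatory logic; see [12, Chapters 2–4].

**(CL1)** For a term $t$ with variables among $\bar x$, one can compute a closed term $\lambda\bar x.t$ with $(\lambda\bar x.t)\bar x\twoheadrightarrow t$.

**(CL2)** For a computable sequence $(e_j)$ of closed terms, one can compute a closed term $E$ with $E\underline j\twoheadrightarrow e_j$ for all $j$.

To obtain (CL2), use the representability of recursive functions, definition by cases and Turing's fixed-point combinator. These give a term $\mathrm{ev}$ such that $\mathrm{ev}\,\underline m$ reduces to $\mathsf S$, $\mathsf K$ or $\mathsf d$ if $m$ codes that constant, and to $(\mathrm{ev}\,\underline l)(\mathrm{ev}\,\underline r)$ if $m$ codes the application of the terms coded by $l$ and $r$. By induction, $\mathrm{ev}\,\underline m$ reduces to the term coded by $m$. Compose $\mathrm{ev}$ with the function sending $j$ to the code of $e_j$.

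For an arbitrary sequence $(e_j)$, we instead take $E$ to be a new constant $\mathsf E$ and add the reduction rules $\mathsf E\underline j\to e_j$.

In both cases the rules are left-linear and non-overlapping, so reduction is confluent [18]. This remains true after adding constants without rules.

Choose distinct terms of the form $\mathsf d\underline j$ as *markers*:
$$\mathsf{and},\quad\mathsf{fail},\quad\mathsf{ex},\quad\mathsf{le},\quad\mathsf{all}_c,\quad\mathsf{rel}_c\qquad(c\in\sigma).$$
Confluence gives **unique readability**: two convertible terms headed by markers have the same marker, the same number of arguments, and convertible corresponding arguments.

### 4.2. The program

A *$k$-state* $\theta$, where $k\ge1$, is a first-order formula with free variables among $\bar x=x_0,\dots,x_{k-1}$, together with the number $k$. Write $\theta\models_T\varphi$ if $T$ entails the universal closure of $\theta\to\varphi$. We also use the $x_i$ as term variables.

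Fix a computable bijection $(\theta,m)\mapsto j(\theta,m)$ from pairs of a state and a natural number onto $\mathbb N$. Treating $E$ as a variable for the moment, put
$$Q_{\theta,m}=E\,\underline{j(\theta,m)}\,E,\qquad Q_\theta=Q_{\theta,0}.$$
For $i<k$, let
$$B_{k,i}=\lambda z\bar xy.\ z\,x_0\cdots x_{i-1}\,y\,x_{i+1}\cdots x_{k-1}.$$

The *moves* of a $k$-state $\theta$ are the following terms. The indices $i,j,i_0,\dots,i_n$ are less than $k$, and $c\in\sigma$ is $n$-ary.

- **(m1)** $\mathsf{fail}$, if $T\cup\{\theta\}$ is unsatisfiable.
- **(m2)** $\mathsf{ex}\,(Q_{\theta'}\bar x)(Q_{\theta''}\bar x)$, if $\theta',\theta''$ are $(k+1)$-states and $\theta\models_T\exists x_k(\theta'\vee\theta'')$.
- **(m3)** $\mathsf{le}\,x_ix_j$, if $\theta\models_Tx_i\le x_j$.
- **(m4)** $\mathsf{all}_c\,x_i\,(Q_{\theta'}\bar x)$, where $\theta'$ is the $(k+n)$-state $\theta\wedge R_c(x_i,x_k,\dots,x_{k+n-1})$.
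- **(m5)** $\mathsf{rel}_c\,x_{i_0}\,u_1\,x_{i_1}\cdots u_n\,x_{i_n}$, where $u_j=B_{k,i_j}Q_\theta\bar x$, if $\theta\models_TR_c(x_{i_0},\dots,x_{i_n})$.

Every state has the move $\mathsf{le}\,x_0x_0$. So we can list the moves of $\theta$, with repetitions allowed, as $b_{\theta,0},b_{\theta,1},\dots$. If $T$ is r.e., we can make $b_{\theta,m}$ computable from $(\theta,m)$. Define closed terms
$$e_{j(\theta,m)}=\lambda E\bar x.\ \mathsf{and}\;b_{\theta,m}\,(Q_{\theta,m+1}\bar x).$$

Now let $E$ be the term supplied by Section 4.1 for this sequence, using (CL2) when $T$ is r.e. Substitute it for the variable $E$ in all $Q_{\theta,m}$ and all moves. Then
$$Q_{\theta,m}\bar x\twoheadrightarrow\mathsf{and}\;b_{\theta,m}\,(Q_{\theta,m+1}\bar x).\tag{2}$$

### 4.3. The rules

We first use seven auxiliary connectives. They are merged into one in Section 7.

| Connective | Type | Role |
|---|---|---|
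| $\mathrm{app}$ | $(-,+,+)$ | application; $\widehat{\mathrm{app}}(U,V)$ is written $UV$ |
| $\mathrm{cell}$ | $(-,+,-)$ | stores the information about one point |
| $\mathsf S,\mathsf K,\mathsf E,\mathsf d$ | $(-)$ | constants of sort $+$ |
| $\mathsf O$ | $(+)$ | a constant of sort $-$ |

Every term can now be read as a structure of sort $+$.

For a list of structures of either sort, the *cell* $\langle Z_1,\dots,Z_r\rangle$ is $\widehat{\mathrm{cell}}(X,Y)$. Here $X$ joins the positive entries by $;$, and $Y$ joins the negative ones. An empty side is $\mathrm I$.

For $U,X$ of sort $+$ and $Y$ of sort $-$, put $P=\widehat{\mathrm{app}}_2(\mathsf O,U)$ and
$$N^-(U,X,Y)=X>\widehat{\mathrm{cell}}_1(P,Y),\qquad N^+(U,X,Y)=Y>\widehat{\mathrm{cell}}_2(P,X).$$
The structure $N^s$ has sort $s$. For $V$ of sort $-s$, the display postulates give
$$U\langle X,Y,V\rangle\vdash\mathsf O\quad\text{is interderivable with}\quad N^s(U,X,Y)\bowtie V.\tag{3}$$

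The calculus $D_T$ adds the rules below to the basic calculus. The variables $U,U_j,X,X_j$ have sort $+$, the variables $Y,Y_j$ have sort $-$, and $Z_j$ has sort $t_j$.

For each reduction rule $\ell\to r$, with $U,Y$ fresh:
$$
(\mathrm{red})\qquad\frac{r\vdash\mathsf O}{\ell\vdash\mathsf O}\qquad\frac{r\,U\vdash Y}{\ell\,U\vdash Y}\qquad\frac{U\,r\vdash Y}{U\,\ell\vdash Y}.
$$
For the markers:
$$
(\mathrm{and})\ \frac{U_j\vdash\mathsf O}{\mathsf{and}\,U_1U_2\vdash\mathsf O}\ \ (j=1,2)
\qquad
(\mathrm{fail})\ \frac{}{\mathsf{fail}\vdash\mathsf O}
$$
$$
(\mathrm{ex})\ \frac{U_1\langle\,\rangle\vdash\mathsf O\qquad U_2\langle\,\rangle\vdash\mathsf O}{\mathsf{ex}\,U_1U_2\vdash\mathsf O}
\qquad
(\mathrm{le})\ \frac{X\vdash Y}{\mathsf{le}\,\langle X\rangle\langle Y\rangle\vdash\mathsf O}
$$
$$
(\mathrm{all}_c)\ \frac{U\langle Z_1\rangle\cdots\langle Z_n\rangle\vdash\mathsf O}{\mathsf{all}_c\,\langle\hat c(Z_1,\dots,Z_n)\rangle\,U\vdash\mathsf O}
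$$
$$
(\mathrm{rel}_c)\ \frac{Z_0\bowtie\hat c\big(N^{t_1}(U_1,X_1,Y_1),\dots,N^{t_n}(U_n,X_n,Y_n)\big)}{\mathsf{rel}_c\,\langle Z_0\rangle\,U_1\,\langle X_1,Y_1\rangle\cdots U_n\,\langle X_n,Y_n\rangle\vdash\mathsf O}.
$$
Finally, with $\theta_0$ the 1-state $x_0=x_0$:
$$
(\mathrm{start})\ \frac{Q_{\theta_0}\langle X,Y\rangle\vdash\mathsf O}{X\vdash Y}.
$$

Every variable occurs exactly once in the conclusion of its rule, so all these rules are analytic. If $T$ is r.e., there are finitely many rules, and only (start) depends on $T$.

## 5. Soundness

**Proposition 3.** $L(D_T)\subseteq\operatorname{Log}(T)$.

*Proof.* Let $A\vdash B\notin\operatorname{Log}(T)$. By Löwenheim–Skolem, it is refuted in a countable model of $T$. Let $W$ be the disjoint union of $\aleph_0$ copies of this frame. Then $W$ still refutes $A\vdash B$. We expand $W$ to a frame validating all the new rules.

**The frame.** Add a term constant $\ulcorner w\urcorner$ for each $w\in W$. Let $M$ be the set of closed terms modulo conversion, with application. The constants $\ulcorner w\urcorner$ are distinct in $M$, and $M$ is countably infinite. Choose a bijection between the set of copies and $M$. Let $\alpha(w)\in M$ be the element assigned to the copy containing $w$.

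Say that $\bar w$ *realizes* $\theta$ if its entries lie in one copy and satisfy $\theta$ in that copy. Let $G\subseteq M$ consist of all values of the terms $Q_{\theta,m}\bar x$ and $b_{\theta,m}$ under substitutions $x_i\mapsto\ulcorner w_i\urcorner$ where $\bar w$ realizes $\theta$. Define
$$
\begin{aligned}
R_{\mathrm{app}}(w,u,v)&\iff\alpha(w)=\alpha(u)\alpha(v),\\
R_{\mathrm{cell}}(w,u,v)&\iff\exists z\,\big(u\le z\le v\text{ and }\alpha(w)=\ulcorner z\urcorner\big),\\
R_\kappa(w)&\iff\alpha(w)=\kappa\qquad(\kappa=\mathsf S,\mathsf K,\mathsf E,\mathsf d),\\
R_{\mathsf O}(w)&\iff\alpha(w)\in G.
\end{aligned}
$$
These relations are nonempty. They have the required monotonicity, since $\alpha$ is constant on each copy.

For a positive structure $U$, put $\|U\|=\alpha[\,|U|\,]$. Since $\alpha$ is onto,
$$
|UV|=\alpha^{-1}\big[\,\|U\|\,\|V\|\,\big],\qquad
\|UV\|=\|U\|\,\|V\|,\qquad
\|\langle X,Y\rangle\|=\{\ulcorner w\urcorner:w\in|X|\cap|Y|\}.
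$$
A closed term $t$ has $\|t\|=\{t\}$. The sequent $U\vdash\mathsf O$ is false exactly when $\|U\|$ meets $G$.

**Properties of $G$.** By (2), the generators $Q_{\theta,m}\bar x$ of $G$ convert to terms headed by $\mathsf{and}$. Each other marker heads just one kind of move. Unique readability therefore gives the following, for elements $a,a_j\in M$.

- **(G1)** If $\mathsf{and}\,a_1a_2\in G$, then $a_1,a_2\in G$. This follows from (2).
- **(G2)** $\mathsf{fail}\notin G$, because a realized state is satisfiable together with $T$.
- **(G3)** If $\mathsf{ex}\,a_1a_2\in G$, then $a_j\ulcorner w\urcorner\in G$ for some $j$ and $w$. Indeed, each copy is a model of $T$, so it contains the witness required in (m2).
- **(G4)** If $\mathsf{le}\ulcorner u\urcorner\ulcorner v\urcorner\in G$, then $u\le v$.
- **(G5)** If $\mathsf{all}_c\ulcorner w\urcorner a\in G$ and $R_c(w,v_1,\dots,v_n)$, then $a\ulcorner v_1\urcorner\cdots\ulcorner v_n\urcorner\in G$. Indeed, the $v_j$ lie in the copy of $w$, so the extended tuple realizes the state $\theta'$ of (m4).
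- **(G6)** If $\mathsf{rel}_c\ulcorner v_0\urcorner a_1\ulcorner v_1\urcorner\cdots a_n\ulcorner v_n\urcorner\in G$, then $R_c(\bar v)$ holds and every $a_j\ulcorner v_j\urcorner$ lies in $G$. Indeed, in (m5) we have $u_jx_{i_j}\twoheadrightarrow Q_\theta\bar x$.

**Validity of the rules.** We show that a false conclusion forces a false premise.

For (red), no variable is repeated in $\ell$. So each element of $\|\ell\|$ has the form $\ell(\bar a)=r(\bar a)$, which lies in $\|r\|$. The inclusion $\|\ell\|\subseteq\|r\|$ validates all three forms of the rule.

The rules (and), (fail), (ex) and $(\mathrm{all}_c)$ follow directly from (G1), (G2), (G3) and (G5).

For (le), property (G4) gives $u\le v$ with $u\in|X|$ and $v\in|Y|$. Then $v\in|X|\cap|Y|$.

For (start), any $w\in|X|\cap|Y|$ gives $Q_{\theta_0}\ulcorner w\urcorner\in G$.

For $(\mathrm{rel}_c)$, property (G6) gives $\bar v\in R_c$ with $v_0\in|Z_0|$ and, for each $j\ge1$, an element $a_j\in\|U_j\|$ such that
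$$v_j\in|X_j|\cap|Y_j|,\qquad a_j\ulcorner v_j\urcorner\in G.$$
Choose $z_j$ with $\alpha(z_j)=\ulcorner v_j\urcorner$. Then $z_j\in|\widehat{\mathrm{app}}_2(\mathsf O,U_j)|$ and $R_{\mathrm{cell}}(z_j,v_j,v_j)$. Hence $v_j\in|N^{t_j}(U_j,X_j,Y_j)|$, and the premise is false at $v_0$.

All rules of $D_T$ are thus valid in a frame that refutes $A\vdash B$. ∎

## 6. Completeness

A *configuration* $(\theta;\Gamma)$ consists of a $k$-state $\theta$ and finite sets $\Gamma_0,\dots,\Gamma_{k-1}$ of signed $\sigma$-formulas. For a term $t$, let $t[\Gamma]$ be the structure obtained by substituting $\langle\Gamma_i\rangle$ for $x_i$.

By the display property and the rules for $;$ and $\mathrm I$, we may reorder, contract and add entries in any cell of a derivable sequent. We do so freely.

Call $(\theta;\Gamma)$ *closed* if $D_T$ derives $(Q_\theta\bar x)[\Gamma]\vdash\mathsf O$, and *open* otherwise.

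**Lemma 4.** *If $b$ is a move of $\theta$ and $b[\Gamma]\vdash\mathsf O$ is derivable, then $(\theta;\Gamma)$ is closed.*

*Proof.* If $t\twoheadrightarrow t'$, then $t[\Gamma]\vdash\mathsf O$ is derivable from $t'[\Gamma]\vdash\mathsf O$. Indeed, in one reduction step the redex is either the whole term or an immediate subterm of an application. In the latter case, display that application. In either case (red) applies.

Let $b=b_{\theta,m}$. By (2) and (and) with $j=1$, we derive $(Q_{\theta,m}\bar x)[\Gamma]\vdash\mathsf O$. Then (2) and (and) with $j=2$ lower $m$ step by step to $0$. ∎

**Lemma 5.** *Let $(\theta;\Gamma)$ be open, where $\theta$ is a $k$-state.*

1. *$T\cup\{\theta\}$ is satisfiable.*
2. *If $\theta',\theta''$ are as in (m2), then $(\theta';\Gamma,\varnothing)$ or $(\theta'';\Gamma,\varnothing)$ is open.*
3. *If $\theta\models_Tx_i\le x_j$, there is no atom $p$ with $p^+\in\Gamma_i$ and $p^-\in\Gamma_j$.*
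4. *If $c(\bar A)^{-t_0}\in\Gamma_i$ and $\theta'$ is as in (m4), then $(\theta';\Gamma,\{A_1^{t_1}\},\dots,\{A_n^{t_n}\})$ is open.*
5. *If $c(\bar A)^{t_0}\in\Gamma_{i_0}$ and $\theta\models_TR_c(x_{i_0},\dots,x_{i_n})$, then for some $j\in\{1,\dots,n\}$, adding $A_j^{-t_j}$ to $\Gamma_{i_j}$ leaves the configuration open.*
6. *No $\Gamma_i$ contains $\bot^+$ or $\top^-$. If $\Gamma_i$ contains $(A\wedge B)^+$ or $(A\vee B)^-$, adding both components with that sign leaves the configuration open. If it contains $(A\wedge B)^-$ or $(A\vee B)^+$, adding a suitable one of them does.*

*Proof.* Items 1–3 follow from Lemma 4, using (fail), (ex), and (le) applied to $p\vdash p$, respectively.

For item 4, suppose the new configuration is closed. Apply $(\mathrm{all}_c)$ with $U=(Q_{\theta'}\bar x)[\Gamma]$ and $Z_j=A_j^{t_j}$. Display $\hat c(\bar A)$ and apply $(c1)$. Then restore the context and weaken the first cell to $\langle\Gamma_i\rangle$. This derives $b[\Gamma]\vdash\mathsf O$ for the move (m4), contradicting Lemma 4.

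For item 5, suppose all $n$ extensions are closed. Put $U_j=u_j[\Gamma]$, with $u_j$ as in (m5), and write $\langle\Gamma_{i_j}\rangle=\langle X_j,Y_j\rangle$. The term $u_jy$ reduces to $Q_\theta\bar x$ with $y$ in place of $x_{i_j}$. So (red) and the closedness of the $j$-th extension give
$$U_j\langle X_j,Y_j,A_j^{-t_j}\rangle\vdash\mathsf O.$$
By (3), we obtain $N^{t_j}(U_j,X_j,Y_j)\bowtie A_j^{-t_j}$ for every $j$. Rule $(c2)$ now gives the premise of $(\mathrm{rel}_c)$ with $Z_0=c(\bar A)^{t_0}$. Apply $(\mathrm{rel}_c)$ and weaken the first cell to $\langle\Gamma_{i_0}\rangle$. This contradicts Lemma 4 for the move (m5). When $n=0$, the argument shows that the hypothesis of item 5 cannot hold.

For item 6, display the relevant entry and use the lattice rules, weakening and contraction. For example, suppose adding $A^+$ and adding $B^+$ both give closed configurations. Displaying the new entries gives $A\vdash Z$ and $B\vdash Z$ for the same $Z$, and hence $A\vee B\vdash Z$. Restore the context and contract with the copy of $(A\vee B)^+$ already in $\Gamma_i$. ∎

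**Proposition 6.** $\operatorname{Log}(T)\subseteq L(D_T)$.

*Proof.* Suppose $A\vdash B$ is not derivable. By (start), the configuration $(\theta_0;\{A^+,B^-\})$ is open. Starting from it, we build a sequence of open configurations by performing tasks of two kinds.

- For a first-order formula $\varphi(y)$ whose other free variables are among the current $x_0,\dots,x_{k-1}$, use Lemma 5(2) to pass to the $(k+1)$-state $\theta\wedge\varphi(x_k)$ or $\theta\wedge\neg\exists y\,\varphi(y)$.
- For a signed formula and indices satisfying the hypothesis of item 4, 5 or 6 of Lemma 5, pass to the open extension provided there.

There are countably many tasks. Schedule each infinitely often, and perform it whenever it is scheduled and applicable. Along the sequence, the states become stronger, the sets $\Gamma_i$ grow, and $k$ tends to infinity. Let $\Gamma_i^\infty$ be the union of the successive sets $\Gamma_i$.

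Let $\Delta$ be the set of formulas $\varphi$ such that $\theta\models_T\varphi$ at some stage. It contains $T$ and is consistent by Lemma 5(1). By the tasks of the first kind, it is complete and has witnesses among the $x_i$. Henkin's construction gives a frame satisfying $T$ whose points are the classes $[x_i]$ modulo equality in $\Delta$. Its relations are those asserted by $\Delta$.

Interpret each atom $p$ by the up-set generated by $\{[x_i]:p^+\in\Gamma_i^\infty\}$. We prove by induction on $C$ that
$$C^s\in\Gamma_i^\infty\ \Longrightarrow\ [x_i]\in|C^s|.$$

For $p^+$ this holds by definition, and for $p^-$ it follows from Lemma 5(3). The lattice cases follow from item 6. For $c(\bar A)^{-t_0}$, item 4 supplies the witnesses required by (1).

Finally, let $c(\bar A)^{t_0}\in\Gamma_i^\infty$, and take any tuple $([x_i],[x_{i_1}],\dots,[x_{i_n}])\in R_c$. The corresponding task for item 5 is applicable from some stage on, so it is performed. Thus $A_j^{-t_j}\in\Gamma_{i_j}^\infty$ for some $j$, and by induction $[x_{i_j}]\notin|A_j^{t_j}|$. So no tuple witnesses (1), and $[x_i]\in|c(\bar A)^{t_0}|$.

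In particular, $[x_0]\in|A^+|\cap|B^-|$. Hence $A\vdash B\notin\operatorname{Log}(T)$. ∎

## 7. Proofs of Theorem A and Corollary B

Propositions 3 and 6 give $L(D_T)=\operatorname{Log}(T)$. We now modify $D_T$ twice. Each modification preserves all derivable sequents between formulas, and the new rules are valid in the frames of Section 5. So the logic does not change.

**Special rules.** Replace each added rule by a special rule, with $Y$ fresh:
$$
\frac{(P_i\vdash P_i')_i}{P\vdash P'}\qquad\rightsquigarrow\qquad
\frac{\big(\widehat{\mathrm{app}}(\mathrm I,\,P_i'>P_i)\vdash Y\big)_i}{P'>P\vdash Y}.
$$

The old rule is derivable from the new one. From $P_i\vdash P_i'$, weakening gives $P_i\vdash P_i';\widehat{\mathrm{app}}_2(\mathrm I,\mathrm I)$. The display postulates turn this into the $i$-th new premise with $Y=\mathrm I$. The new conclusion $P'>P\vdash\mathrm I$ then gives $P\vdash P'$.

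The new rule is valid in the frames of Section 5. If its conclusion is false, then $|Y|\neq\varnothing$ and $P\vdash P'$ is false. So $|P_i'>P_i|\ne\varnothing$ for some $i$. Since $a=(\mathsf Ka)b$ for all $a,b\in M$, the left side of the $i$-th new premise denotes all of $W$. That premise is therefore false.

**One connective.** Let $h$ be the connective whose type is the concatenation of the seven auxiliary types. It has eleven coordinates, and hence arity ten. Translate each auxiliary $\hat c_i$ as $\hat h_{i'}$, where $i'$ is the corresponding coordinate, putting $\mathrm I$ in all coordinates that do not belong to $c$.

The display postulates for $c$ become instances of those for $h$, so derivations translate. Special rules remain special. In the frames of Section 5, let $R_h$ be the product of the seven auxiliary relations. All seven are nonempty, so the translation preserves denotations, and the translated rules are valid.

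This proves 2⇒3, including the assertions about r.e. theories. The implication 3⇒1 is trivial, and 1⇒2 was proved in Section 3. Theorem A follows. ∎

**Proof of Corollary B.**

1. A logic axiomatized by inductive inequalities is sound and complete for the frames defined by their first-order correspondents. The algorithm ALBA computes these correspondents [3; 11, §3.5]. Apply Theorem A.

2. Let $L=\operatorname{Log}(T)$ be finitely axiomatizable. By compactness, its axioms are valid in all frames satisfying some finite $T_0\subseteq T$. Then $L\subseteq\operatorname{Log}(T_0)\subseteq\operatorname{Log}(T)=L$. Both directions now follow from Theorem A.

3. The variety of representable relation algebras is generated by the powerset algebras of the frames $U\times U$, with composition, converse and identity. Up to isomorphism these frames form a finitely axiomatizable class: they are the groupoids with exactly one arrow from any object to any object. Give them the discrete order, and interpret the relation for Boolean negation as equality. Theorem A supplies a finite calculus. This variety has no axiomatization by canonical equations [13], whereas inductive inequalities are canonical.

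4. Goldblatt, Hodkinson and Venema [9] constructed a canonical bimodal logic that is not determined by any elementary class of Kripke frames. Any frame validating the Boolean laws is discretely ordered, since all its up-sets are complemented. So this logic is not elementary in our sense, and Theorem A applies. ∎

The argument for item 4 also applies to Takahashi's finitely axiomatizable, non-elementary $\mathbf{K4}$-stable logics [20].

The uniform calculi $D_T$ are not designed for proof search. For particular logics, Proposition 2 can justify much smaller ones.

**Example 7.** The axiom $\Diamond p\vdash\Diamond\Box p$ is given in [11, §6.2] as a Sahlqvist axiom on which the method of that paper fails. Add a unary structural connective $\circ$ of type $(-,+)$ and the rules
$$\frac{\hat\Diamond{\circ}X\vdash Y}{\hat\Diamond X\vdash Y}\qquad\qquad\frac{X\vdash Y}{{\circ}X\vdash\hat\Box Y}.$$
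From $p\vdash p$ we derive ${\circ}p\vdash\Box p$, then $\hat\Diamond{\circ}p\vdash\Diamond\Box p$, and then the axiom.

Conversely, on any frame for the axiom, let $R_\circ(z,y)$ mean $z\in\Box({\uparrow}y)$. For every up-set $X$,
$${\circ}X=\bigcup_{y\in X}\Box({\uparrow}y)\subseteq\Box X,\qquad \Diamond X=\bigcup_{y\in X}\Diamond({\uparrow}y)\subseteq\Diamond{\circ}X.$$
So both rules are valid. Since the logic is complete for its frames, this calculus captures it exactly.

**Example 8.** Hughes's logic is the classical modal logic of the frames in which every point sees a reflexive point. It is not finitely axiomatizable [14] and has no canonical axiomatization [15]. To a proper display calculus for $\mathbf K$, add a structural constant $H$ of sort $+$ and the rules
$$\frac{\hat\Diamond H\vdash Y}{\mathrm I\vdash Y}\qquad\qquad\frac{\hat\Diamond X\vdash Y}{H;X\vdash Y}.$$
They say that every point sees a point of $H$, and that the points of $H$ are reflexive. By Proposition 2, this calculus captures Hughes's logic.

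## 8. Proof of Theorem C

### 8.1. An auxiliary connective is necessary

Let $\sigma=\{\Diamond,\Box\}$, and let $L$ be axiomatized by $p\vdash\Diamond p$ and $\top\vdash\Diamond\Box\bot$. Suppose $L=L(\mathbf{DL}(\sigma,\sigma)+\mathcal R)$.

The one-point frame with both relations full refutes the second axiom. So some $\rho\in\mathcal R$ fails there, and by Lemma 1 it fails under the unique principal assignment. Under that assignment every sequent built from structure variables is false. Hence $\rho$ has no premises. Let $N$ bound the depth of the two sides of its conclusion.

The sequent $\top\vdash\Box^{2N}\bot$ is not in $L$. It fails in the $L$-frame with two incomparable points $a,b$, with $R_\Diamond$ full and $R_\Box=\{(a,a)\}$. By Proposition 2, some frame validating $\mathcal R$ therefore contains an $R_\Box$-path $w_{-N},\dots,w_N$. In that frame $R_\Diamond$ is reflexive, since $p\vdash\Diamond p$ is valid.

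Assign the whole frame to every variable of $\rho$. By induction on depth, $w_i\in|X|$ whenever $X$ has depth at most $N-|i|$. For $\hat\Box$ and its residual, use a neighbour of $w_i$ on the path. For the other connectives, use $w_i$ itself.

The conclusion of $\rho$ is thus false at $w_0$, a contradiction. ∎

### 8.2. Distributivity is necessary

The basic non-distributive calculus [10] omits $;$, $>$, $<$ and their rules, and uses the additive rules for $\wedge$ and $\vee$. Its extensions by auxiliary connectives and analytic rules still have the display property and cut elimination. Let $\otimes$ have type $(-,+,+)$, and put $C=\Box p\otimes\Box p$.

**An algebra.** Let $V$ be a vector space of countably infinite dimension over $\mathbb F_2$. Since $V$ is countably infinite, it has a basis $(e_v)_{v\in V}$ indexed by its own elements. For a subspace $a$, let $\operatorname{supp}a$ be the set of $v$ such that $e_v$ occurs in some vector of $a$. On the lattice of subspaces, define
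$$\Box a=\operatorname{span}\{e_v:v\in a\},\qquad a\otimes b=\operatorname{span}(\operatorname{supp}a\cap\operatorname{supp}b).$$
The operation $\Box$ preserves finite meets and the top. Since $\operatorname{supp}$ sends sums to unions, $\otimes$ preserves finite joins and $0$ in each argument. Moreover,
$$\Box a\otimes\Box b=a\cap b.\tag{4}$$
So this algebra validates $p\vdash C$.

We show that any proper display calculus $D$ deriving $p\vdash C$ also derives a sequent that fails in this algebra. Fix a valuation $\nu$ under which every finite-dimensional subspace is the value of some atom.

**Transforming a derivation.** Take a cut-free derivation of $p\vdash C$. The only signed formulas occurring as leaves of its structures are $p^+$, $p^-$, $(\Box p)^-$ and $C^-$. For a sequent or structure $\Sigma$ in it, let $\Sigma(A,A',Z)$ result from replacing these leaves by $A$, $A'$, $\Box A'$ and $Z$, respectively.

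By display and cut, derivability is preserved when any occurrence of $A$ is strengthened, or any occurrence of $A'$ or $Z$ is weakened. We call this *monotonicity*.

**Claim.** *Let $\Sigma$ be a sequent of the derivation. Let $a\subseteq a'$ be subspaces, with $a$ finite-dimensional and $a'$ infinite-dimensional. Then there are formulas $A,A',Z$ such that $\Sigma(A,A',Z)$ is derivable and*
$$\nu(A)\supseteq a,\qquad\nu(A')\subseteq a',\qquad\nu(Z)=0.$$

*Proof.* We use induction on the derivation. For $p\vdash p$ or a structural rule without premises, take $A=A'$ to be an atom with value $a$, and $Z=\bot$.

For any other structural rule, or the right rule for $\Box$, apply the induction hypothesis to the premises. Take the conjunction of the resulting formulas $A$, the disjunction of the $A'$, and the disjunction of the $Z$. By monotonicity, the same rule applies.

The remaining case infers $X\mathbin{\hat\otimes}Y\vdash C$ from $X\vdash\Box p$ and $Y\vdash\Box p$. Let $n$ be the number of occurrences of $p^+$ in $Y$. Inside $a'$, choose a direct sum
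$$a\oplus r_1\oplus\dots\oplus r_n\oplus h\oplus h',$$
with isomorphisms $\phi_i:a\to r_i$, and with $h,h'$ infinite-dimensional. Put
$$r_0=\Big\{x+\sum_{i=1}^n\phi_i(x):x\in a\Big\},\qquad b_j=\sum_{0\le i\le n,\ i\ne j}r_i\quad(0\le j\le n).$$

Then $a\subseteq r_0+\dots+r_n$. Also $a\cap b_j=0$ for every $j$. For $j=0$ this follows from directness. For $j\ge1$, the $r_j$-coordinate forces the $r_0$-summand of a vector in $a\cap b_j$ to vanish, and directness applies again. Consequently
$$(a+h)\cap(b_j+h')=0.\tag{5}$$

Apply the induction hypothesis to $X\vdash\Box p$ with the pair $(a,a+h)$, obtaining $A_*,A_*',Z_*$. For each $j$, apply it to $Y\vdash\Box p$ with the pair $(b_j,b_j+h')$, obtaining $A_j,A_j',Z_j$. With $i,j$ ranging over $0,\dots,n$, define
$$B_i=\bigwedge_{j\ne i}A_j,\qquad A=A_*\wedge\bigvee_iB_i,\qquad A'=A_*'\vee\bigvee_jA_j',$$
$$Z=Z_*\vee\bigvee_jZ_j\vee\bigvee_j(\Box A_*'\otimes\Box A_j').$$
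We have $\nu(B_i)\supseteq r_i$, so $\nu(A)\supseteq a$. Clearly $\nu(A')\subseteq a'$, and $\nu(Z)=0$ by (4) and (5).

Monotonicity gives $X(A,A',Z)\vdash\Box A_*'$.

In $Y(A,A',Z)$, replace the $n$ positive leaves independently by any of $B_0,\dots,B_n$. Some index $j$ is unused, and each $B_i$ that is used entails $A_j$. By monotonicity, the resulting structure entails $\Box A_j'$, and hence $\bigvee_j\Box A_j'$. Now display the $n$ leaves one at a time and apply the left rules for $\vee$ and $\wedge$. This gives
$$Y(A,A',Z)\vdash\bigvee_j\Box A_j'.$$

Apply the right rule for $\otimes$, and cut with the derivable sequent $\Box A_*'\otimes\bigvee_j\Box A_j'\vdash Z$. This proves the claim. ∎

Apply the claim to the end-sequent $p\vdash C$, with $a\ne0$ and $a'=V$. Then $D$ derives $A\vdash Z$, where $\nu(A)\ne0$ and $\nu(Z)=0$. This sequent fails in an algebra validating $p\vdash C$. So $D$ does not capture the logic of that axiom. ∎
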